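\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sAlg}{\mathrm{sAlg}}
\newcommand{\Circ}{S^{1}\text{-}\mathrm{sAlg}}
\newcommand{\cdga}{\mathrm{cdga}}
\newcommand{\ecdga}{\epsilon\text{-}\mathrm{cdga}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\newenvironment{pf}{\noindent\textit{Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{$S^{1}$-equivariant simplicial algebras and de Rham theory over an arbitrary ring}}
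\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a $\QQ$-algebra, To\"en and Vezzosi constructed an equivalence between the homotopy theories of $S^{1}$-equivariant simplicial commutative algebras and of $\epsilon$-dg-algebras, which takes $S^{1}\otimes A$ to the de Rham algebra $\epsilon(A)$. We find the exact range of validity of this theorem. Over any commutative ring $k$, it holds for the algebras on whose $i$-th homotopy group $i!$ is invertible for every $i$. No smaller system of denominators works, even if one only asks for an abstract equivalence of $\infty$-categories. In particular, the $n$-truncated theories are equivalent if and only if $n!$ is invertible in $k$. We also classify the equivalences: there is only one, up to rescaling $\epsilon$ and twisting by an automorphism of $k$.
\end{abstract}

\section*{Introduction}

In this paper we determine when circle actions on commutative algebras can be described by de Rham differentials. Let $k$ be a commutative ring and $A$ a smooth $k$-algebra. The functions on the derived loop space of $\mathrm{Spec}\,A$ form a simplicial algebra $S^{1}\otimes A$, on which $S^{1}=B\ZZ$ acts by rotation. The forms $\bigoplus\Omega^{i}_{A}[i]$, with the operator $\epsilon=d$, form an $\epsilon$-cdga $\epsilon(A)$. When $k$ is a $\QQ$-algebra, the main theorem of To\"en and Vezzosi \cite{tv} gives an equivalence $\phi$ between the two homotopy theories in which these objects live, with $\phi(S^{1}\otimes A)\simeq\epsilon(A)$. We ask over which rings and in which degrees such an equivalence exists, and how many there are.

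To state the answer we let the denominators depend on the degree, an idea taken from Dwyer's tame homotopy theory \cite{dw}. A \emph{system} $\kk$ is a sequence of localizations $k_{i}=\Sigma_{i}^{-1}k$, for multiplicative sets $\{1\}=\Sigma_{0}\subset\Sigma_{1}\subset\cdots$. The zero ring is allowed. A complex or an algebra is \emph{local} if its $i$-th homotopy group is a $k_{i}$-module for all $i$. There is a localization functor $L$ with $\pi_{i}LB=\pi_{i}B\otimes k_{i}$. We write $\Circ(\kk)$ and $\ecdga(\kk)$ for the $\infty$-categories of local $S^{1}$-equivariant simplicial algebras and of local $\epsilon$-cdgas. The constant system $k_{i}=k$ gives all algebras, and the system $(k,\dots,k,0,0,\dots)$ gives the truncated ones. We call $\kk$ \emph{tame} if $i!$ is invertible in $k_{i}$ for all $i$. Our main theorem (see \ref{t1} and \ref{t2}) is the following.

\begin{thm}\label{ti}
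For any commutative ring $k$ and any system $\kk$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The system $\kk$ is tame.
\item[(b)] The $\infty$-categories $\Circ(\kk)$ and $\ecdga(\kk)$ are equivalent.
\item[(c)] There is an equivalence $\phi:\Circ(\kk)\to\ecdga(\kk)$ lifting the normalization functor, with
$$\phi(L(S^{1}\otimes A))\simeq L\epsilon(A)$$
naturally in the smooth $k$-algebra $A$.
\item[(d)] The complexes of $k$-modules $L(S^{1}\otimes A)$ and $\bigoplus_{i}\Omega^{i}_{A}\otimes k_{i}[i]$ are equivalent, naturally in the smooth $k$-algebra $A$.
\end{enumerate}
When they hold, the equivalences lifting normalization form a discrete space $\{\phi_{c}\mid c\in k_{1}^{\times}\}$. Every equivalence as in (b) is isomorphic to $\phi_{c}\circ\sigma^{*}$, for a unique $c$ and a unique automorphism $\sigma$ of $k$ preserving $\kk$.
\end{thm}

The system $k_{i}=k[1/i!]$ is always tame. It gives a comparison in all degrees over every ring, for instance over $\ZZ$, with nothing inverted in $\pi_{0}$ or $\pi_{1}$. Over a $\QQ$-algebra it gives back the theorem of \cite{tv}, and the last assertion says that the relation between $S^{1}\otimes A$ and $\epsilon(A)$ holds for \emph{every} equivalence, up to an automorphism of $k$. The truncated systems give the following statement (see \ref{cor} for the last part).

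\begin{cor}\label{ci}
The homotopy theories of $n$-truncated $S^{1}$-equivariant simplicial $k$-algebras and of $n$-truncated $\epsilon$-cdgas are equivalent if and only if $n!$ is invertible in $k$. The untruncated theories are equivalent if and only if $k$ is a $\QQ$-algebra.

If $n!$ is invertible, smooth $k$-schemes of relative dimension at most $n$ have a functorial, multiplicative and equivariant HKR isomorphism. If it is not, they have no functorial HKR isomorphism, even of complexes.
\end{cor}

Let us compare this with earlier work. In characteristic zero there is also the approach of Ben-Zvi and Nadler \cite{bn}. Over general rings, Moulinos, Robalo and To\"en \cite{mrt} and Raksit \cite{ra} use a filtered circle to obtain the de Rham algebra as the \emph{associated graded} of $S^{1}\otimes A$. Mundinger \cite[Thm.~3.2.1]{mu} splits this filtration to order $p-2$ over $\ZZ_{(p)}$. Robalo \cite{ro} classifies the group splittings of the filtered circle over a field: there are none in characteristic $p$, and they form the set $k^{\times}$ in characteristic zero. The implication (a)$\Rightarrow$(d) is classical (see \cite{lo,ye}). The examples of Antieau, Bhatt and Mathew \cite{abm}, of dimension $2p$, show that (d) fails for the constant system in characteristic $p$. What we add is the equivalence of homotopy theories in the whole tame range, its impossibility outside this range with no compatibility assumed, and the classification of all equivalences.

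The proof does not follow the chain of Quillen equivalences of \cite{tv}, and does not use the filtered circle. Its main input is that, for $i\geq2$, all natural operations $\Omega^{1}\to\Omega^{i}[s]$ are killed by $i!$. In the tame case this shows that the automorphisms of the forgetful functor on $\epsilon$-cdgas have identity component $K(k_{1},1)$. The circle therefore acts on this functor, and the action is the inverse of $\phi$. For the converse, rotation is a loop of automorphisms of the identity functor of $\Circ(\kk)$, so any equivalence transports it to $\ecdga(\kk)$. We show that the transported loop would split the Hochschild complex, which the identity $t^{p}-1=(t-1)^{p}$ forbids in characteristic $p$.

\bigskip

\textbf{Notations:} Algebras are commutative, and tensor products and forms are taken over $k$. Complexes are graded homologically in degrees $\geq0$, and $D_{\geq0}(k)$ is their $\infty$-category. We use the language of \cite{htt}. The words \emph{natural} and \emph{functorial} refer to morphisms in an $\infty$-category of functors, formed in a larger universe if necessary. An equivalence of $\infty$-categories gives an equivalence of derivators, which is the notion used in \cite{tv}.

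We write $\sAlg$ for the $\infty$-category of simplicial $k$-algebras, and $\Poly$ for the category of finitely generated polynomial algebras. The restricted Yoneda functor embeds $\sAlg$ fully faithfully in presheaves on $\Poly$ \cite[\S25.1]{sag}. The local algebras form $\sAlg(\kk)$, and $\Circ(\kk)=\mathrm{Fun}(BS^{1},\sAlg(\kk))$. Normalization is denoted by $N$, and both functors forgetting the action or $\epsilon$ are denoted by $U$. An automorphism $\sigma$ of $k$ \emph{preserves} $\kk$ if it extends to an automorphism of each $k_{i}$, and $\sigma^{*}$ is restriction of scalars.

The tensor $S^{1}\otimes A$ is always derived. We use the classical HKR theorem: for $A$ smooth over any $k$, there is a natural isomorphism of graded algebras $\pi_{*}(S^{1}\otimes A)\cong\Omega^{*}_{A}$, under which $da$ is the orbit of $a$ \cite[3.4.4]{lo}.

\section{Local $\epsilon$-dg-algebras}

\begin{df}
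A \emph{cdga} is a graded commutative dg $k$-algebra $(B,\partial)$ whose odd elements have square zero. An \emph{$\epsilon$-cdga} is a cdga with a $k$-linear derivation $\epsilon$ of degree $1$, such that $\epsilon^{2}=0$ and $\epsilon\partial+\partial\epsilon=0$.
\end{df}

Colimits of $\epsilon$-cdgas are computed in cdgas. The free cdga $\Sym(V)$ on a complex $V$ is a symmetric algebra tensored with an exterior algebra, and the free $\epsilon$-cdga is $\Sym(V\oplus\epsilon V)$. Forgetting $\epsilon$ has a left adjoint $A\mapsto\epsilon(A)$, which on an ordinary algebra is the de Rham algebra.

Fix a system $\kk$. A map $f$ is a \emph{local equivalence} if $H_{i}(f)\otimes k_{i}$ is bijective for all $i$. Then $H_{j}(f)\otimes k_{i}$ is bijective for all $j\leq i$. If $B$ is a complex, a cdga or an $\epsilon$-cdga, so is $\tau_{\leq n}B=B/(B_{>n}+\partial B_{n+1})$. We define $LB$ as the limit of
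$$\tau_{\leq0}B\otimes k_{0}\longrightarrow\tau_{\leq0}B\otimes k_{1}\longleftarrow\tau_{\leq1}B\otimes k_{1}\longrightarrow\tau_{\leq1}B\otimes k_{2}\longleftarrow\cdots.$$
The partial limit ending at $\tau_{\leq n}B\otimes k_{n}$ surjects onto the previous one. The kernel lies in degrees $n-1$ and $n$, and is quasi-isomorphic to $H_{n}(B)\otimes k_{n}[n]$. Hence $LB$ is local and $B\to LB$ is a local equivalence. The same formula, read as a homotopy limit, applies to simplicial algebras.

Once quasi-isomorphisms are inverted, $L$ is therefore a reflection onto the local objects. These form the $\infty$-categories $\sAlg(\kk)$, $\cdga(\kk)$ and $\ecdga(\kk)$, which are also the localizations at the local equivalences. We often regard an arbitrary algebra as an object of these categories through $L$. The category $\sAlg(\kk)$ is closed under filtered colimits in $\sAlg$, so it is presentable. The other two are presentable by the next proposition. A model structure on cdgas over any ring was first found by Stanley \cite{st}.

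\begin{prop}\label{p1}
For every system, cdgas and $\epsilon$-cdgas carry left proper combinatorial model structures whose weak equivalences are the local equivalences. Fibrant objects are local. The functors
$$N:\sAlg(\kk)\to\cdga(\kk),\qquad U:\ecdga(\kk)\to\cdga(\kk)$$
preserve colimits.
\end{prop}

\begin{pf}
For $i\geq1$ let $D^{i}$ be the complex with basis $y,\partial y$, where $|y|=i$, and let $\partial D^{i}$ be spanned by $\partial y$. Put $D^{0}=k$ and $\partial D^{0}=0$. As generating cofibrations we take the free algebras on the inclusions $\partial D^{i}\subset D^{i}$. The local equivalences are the maps inverted by a functor to graded modules that preserves filtered colimits. By the existence theorem for perfect classes \cite[\S A.2.6]{htt}, two conditions suffice. First, maps with the right lifting property for the generators must be local equivalences; they are in fact quasi-isomorphisms. Second, local equivalences must be stable under pushout along relative cell complexes $B\to P$.

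For such a map, $P=B\otimes W$ as a graded $B$-module, with $W$ graded free over $k$. The $P_{j}=B\otimes W_{\leq j}$ are dg-submodules, $P_{0}$ is a sum of copies of $B$, and $P_{j}/P_{j-1}$ is a sum of copies of $B[j]$. Let $B\to B'$ be a local equivalence. We show by induction on $j$ that $P_{j}\to P_{j}\otimes_{B}B'$ is one too. This is clear for $j=0$. For $j\geq1$, the four terms around $H_{i}(P_{j})$ in the long exact sequence only involve the homology of $B$ and $P_{j-1}$ in degrees $\leq i$. We tensor with $k_{i}$ and apply the five lemma. Passing to the union proves the second condition.

Factor $B\to LB$ as a cofibration $B\to B''$ followed by a trivial fibration. Then $B''$ is local and the cofibration is trivial. If $B$ is fibrant, it is a retract of $B''$, hence local.

The functor $U$ preserves strict colimits, cofibrations and weak equivalences, so it is left Quillen. The modules $P$ above are semifree, so homotopy pushouts of cdgas are derived tensor products. By the Eilenberg--Zilber theorem, $N:\sAlg\to\cdga(\kk)$ then preserves pushouts. It also preserves the initial object and filtered colimits, hence all colimits. It inverts local equivalences, which gives the assertion for $N$.
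\end{pf}

\begin{lem}\label{crit}
Let $\Phi:\mathcal{X}\to\mathcal{Y}$ be a colimit preserving functor of presentable $\infty$-categories. Let $u:\mathcal{X}\to D_{\geq0}(k)$ and $v:\mathcal{Y}\to D_{\geq0}(k)$ be conservative functors with left adjoints $f$ and $g$, and suppose that $v\Phi\simeq u$. Then $\Phi$ is an equivalence if and only if the canonical map $g(k)\to\Phi f(k)$ is one.
\end{lem}

\begin{pf}
Necessity is clear. Conversely, $g\simeq\Phi f$ because $k$ generates $D_{\geq0}(k)$ under colimits. By adjunction, $\Phi$ is fully faithful on maps out of the objects $f(V)$. These generate $\mathcal{X}$ under colimits since $u$ is conservative, so $\Phi$ is fully faithful. Its image is closed under colimits and contains the generators $g(V)$ of $\mathcal{Y}$.
\end{pf}

\begin{prop}\label{p2}
Suppose that $m$ is invertible in $k_{2m-1}$ for all $m\geq1$, as it is when $\kk$ is tame. Then $N:\sAlg(\kk)\to\cdga(\kk)$ is an equivalence. Moreover $U:\ecdga(\kk)\to\cdga(\kk)$ has a left adjoint $\LL\epsilon$, which agrees with $L\epsilon$ on cofibrant cdgas.
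\end{prop}

\begin{pf}
For $i$ odd, the homology of $\Sym(D^{i})$ is $k$. For $i\geq2$ even we have $\partial(y^{m})=my^{m-1}\partial y$. The reduced homology is then a sum over $m\geq1$ of groups killed by $m$, placed in degrees at least $mi-1\geq2m-1$. So $k\to\Sym(D^{i})$ is a trivial cofibration for all $i\geq1$. The same follows for $\Sym(D^{i}\oplus\epsilon D^{i})\cong\Sym(D^{i})\otimes\Sym(D^{i+1})$. Both free functors are thus left Quillen for the projective model structure on complexes. Their derived right adjoints take the underlying complex of a local algebra, and are conservative.

Lemma \ref{crit} now applies to $N$, and the map to be tested is the identity of $k[x]$. Next, $U$ preserves limits, since these are computed in $D_{\geq0}(k)$, and it preserves colimits. So it has a left adjoint $\LL\epsilon$. The canonical map $\LL\epsilon(P)\to L\epsilon(P)$ is an equivalence when $P$ is free on a cofibrant complex. The strict functor $\epsilon$ preserves colimits and cofibrations, so induction on cells gives the same result for every cofibrant $P$.
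\end{pf}

A comparison of simplicial and $E_{\infty}$-algebras in a similar range is given in \cite[App.~B]{sz}. Note that for $k=\mathbb{F}_{p}$ the proposition covers $n$-truncated algebras up to $n=2p-2$. The failure at $n=p$ in Corollary \ref{ci} is thus due to the circle action, and not to the use of strictly commutative dg-algebras.

\section{Circle actions and $\epsilon$-dg-algebras}

We proceed in five steps. In the second, third and fourth, $\kk$ is tame and we identify $\sAlg(\kk)$ with $\cdga(\kk)$ through $N$.

We need some standard deformation theory (see \cite[\S2.2.1]{hag} and \cite[\S25.3]{sag}). Let $\OO:\Poly\to\sAlg$ be the inclusion. For an $\OO$-module $\mathcal{F}$ in the $\infty$-category of functors from $\Poly$ to complexes, put
$$\Ext^{s}(\Omega^{1},\mathcal{F})=\pi_{0}\Map_{\OO}(\Omega^{1},\mathcal{F}[s]).$$
Let $T:\Poly\to\sAlg$ be a functor. If $\mathcal{F}$ is a $T$-module, the lifts of a map $\OO\to T$ to the trivial square zero extension $T\oplus\mathcal{F}[s]$ form the space $\Map_{\OO}(\Omega^{1},\mathcal{F}[s])$. For $i\geq1$, the map $\tau_{\leq i}T\to\tau_{\leq i-1}T$ is functorially a square zero extension by $\pi_{i}T[i]$. So the obstruction to lifting a map from $\OO$ along it lies in $\Ext^{i+1}(\Omega^{1},\pi_{i}T)$, and the space of lifts is either empty or equivalent to $\Map_{\OO}(\Omega^{1},\pi_{i}T[i])$.

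We also recall that an adjunction $T\dashv R$ gives, for composable functors $X$ and $Y$, an equivalence
\begin{equation}\label{mate}
\Map(X,Y\circ T)\simeq\Map(X\circ R,Y).
\end{equation}

\medskip
\textbf{First step: natural operations on forms.} The argument for (1) below is in the spirit of Pirashvili's vanishing lemma in functor homology.

\begin{lem}\label{van}
Let $M$ be a $k$-module.
\begin{enumerate}
\item For $i\geq2$ and $s\geq0$, the group $\Ext^{s}(\Omega^{1},\Omega^{i}\otimes M)$ is killed by $i!$.
\item $\Ext^{2}(\Omega^{1},\Omega^{1}\otimes M)=0$.
\end{enumerate}
\end{lem}

\begin{pf}
Let $E$ be an augmented $k$-algebra, finite free as a module. The functor $R_{E}(B)=B\otimes E$ on $\sAlg$ has a left adjoint $T_{E}$. It sends $k[x_{1},\dots,x_{r}]$ to $\Sym((E^{\vee})^{r})$, so on $\Poly$ it is the ordinary Weil restriction. The augmentation gives a map $\id\to T_{E}$.

Put $G(B)=B\oplus(B\otimes^{\LL}M)[s]$. The identity of $\sAlg$ is the left Kan extension of $\OO$. By (\ref{mate}), the space $\Map_{\OO}(\Omega^{1},T_{E}\otimes M[s])$ is therefore the fibre of
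$$\Map(R_{E},G)\longrightarrow\Map(R_{E},\id)$$
over the augmentation. Now $R_{E}$ is the coproduct of $\id$ and the constant functor $E$. Since $k$ is initial, a map from that constant functor to a functor $Y$ is the same as a map $E\to Y(k)$. We obtain a bijection of pointed sets, contravariantly natural in $E$,
\begin{equation}\label{split}
\Ext^{s}(\Omega^{1},T_{E}\otimes M)\cong\Ext^{s}(\Omega^{1},\OO\otimes M)\times\Ext^{s}_{E}(\LL_{E/k},M).
\end{equation}

For (2), take $E=k[\eta]/\eta^{2}$ and $s=2$. The last factor vanishes because $E$ is a hypersurface. So $T_{E}\to T_{k}=\OO$ induces an injection on $\Ext^{2}(\Omega^{1},-\otimes M)$. But $T_{E}=\Sym_{\OO}(\Omega^{1})$, and this map kills the direct summand $\Omega^{1}$.

For (1), take $E=E_{1}\otimes\cdots\otimes E_{i}$ with $E_{j}=k[\eta_{j}]/\eta_{j}^{2}$. The last factor of (\ref{split}) turns coproducts into products. So a class in $\Ext^{s}(\Omega^{1},T_{E}\otimes M)$ is zero as soon as its images under all the maps $T_{E}\to T_{E_{j}}$ are zero. Let $d_{j}a$ be the coefficient of $\eta_{j}$ in the image of $a$ under the unit $A\to T_{E}(A)\otimes E$. Each $d_{j}$ is a derivation, so there is a natural $A$-linear map
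$$\alpha:\Omega^{i}_{A}\longrightarrow T_{E}(A),\qquad da_{1}\cdots da_{i}\longmapsto\det(d_{j}a_{l}).$$
The map $T_{E}\to T_{E_{j}}$ kills $d_{l}a$ for $l\neq j$. As $i\geq2$, it kills the image of $\alpha$. Hence $\alpha$ induces zero on $\Ext^{s}(\Omega^{1},-\otimes M)$.

Let $C$ be the even part of the graded tensor product $\Omega^{*}_{A}\otimes\Lambda(\xi_{1},\dots,\xi_{i})$, with the $\xi_{j}$ odd. Since $(\sum\xi_{j}\eta_{j})^{2}=0$, the formula $a\mapsto a+\sum_{j}da\,\xi_{j}\eta_{j}$ defines an algebra map $A\to C\otimes E$. Its adjoint is an $A$-algebra map $T_{E}(A)\to C$ sending $d_{j}a$ to $da\,\xi_{j}$. Taking the coefficient of $\xi_{1}\cdots\xi_{i}$ in form degree $i$ gives a natural $A$-linear map $\beta:T_{E}(A)\to\Omega^{i}_{A}$. All terms of the determinant have the same image, so $\beta\alpha=\pm i!$. This proves (1).
\end{pf}

\textbf{Second step: loops on the forgetful functor.} Let $\gamma$ be a loop in $\Map_{\sAlg}(A,B)$, that is, a map $S^{1}\otimes A\to B$. Evaluating it at points of $A$, and translating the resulting loops to $0$, gives a derivation $\delta_{\gamma}:\pi_{0}A\to\pi_{1}B$. When $B$ is $1$-truncated, it is a square zero extension of $\pi_{0}B$ by $\pi_{1}B[1]$, and $\gamma\mapsto\delta_{\gamma}$ is a bijection
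\begin{equation}\label{der}
\pi_{1}\Map(A,B)\cong\Der_{k}(\pi_{0}A,\pi_{1}B)
\end{equation}
at each base point.

\begin{prop}\label{loops}
Let $\kk$ be tame and $U:\ecdga(\kk)\to\sAlg(\kk)$. The space of loops at the identity in $\Map(U,U)$ is the discrete group $k_{1}$. The loop corresponding to $c$ induces the derivation $c\epsilon:H_{0}B\to H_{1}B$ on every $B$.
\end{prop}

\begin{pf}
Polynomial algebras are local, so the identity of $\sAlg(\kk)$ is also the left Kan extension of $\OO$. By (\ref{mate}) we have $\Map(U,U)\simeq\Map(\OO,T)$, where $T$ is the restriction of $U\LL\epsilon$ to $\Poly$. By Proposition \ref{p2}, $\pi_{i}T=\Omega^{i}\otimes k_{i}$. For $i\geq2$, the integer $i!$ acts on $\Ext^{s}(\Omega^{1},\pi_{i}T)$ both invertibly and by zero, so these groups vanish. Hence $\Map(\OO,T)\simeq\Map(\OO,\tau_{\leq1}T)$.

The loop space is therefore the discrete group of natural derivations $\delta:\OO\to\Omega^{1}\otimes k_{1}$. By naturality $\delta(a)=c(a)\,da$ for some $c\in k_{1}[x]$. Additivity on $k[x,y]$ gives $c(x+y)=c(x)$, so $c$ is a constant, and every constant occurs. The last assertion follows by naturality, since each class in $H_{0}B$ is the image of $x$ under a map $\epsilon(k[x])\to B$.
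\end{pf}

\textbf{Third step: construction of $\phi$.} An \emph{equivalence lifting $N$} is an equivalence $\phi:\Circ(\kk)\to\ecdga(\kk)$ together with an identification $U\phi\simeq NU$.

\begin{prop}\label{exist}
If $\kk$ is tame, the equivalences lifting $N$ form a discrete space $\{\phi_{c}\mid c\in k_{1}^{\times}\}$. Under $\phi_{c}$, the derivation $\pi_{0}\to\pi_{1}$ defined by the action becomes $c\epsilon$.
\end{prop}

\begin{pf}
Consider functors $\psi:\ecdga(\kk)\to\Circ(\kk)$ equipped with an identification $U\psi\simeq U$. Such a functor is the same thing as an action of $S^{1}$ on $U$, that is, a pointed map $BS^{1}\to B\mathrm{Aut}(U)$. The source is simply connected. By Proposition \ref{loops}, the universal cover of the target is $K(k_{1},2)$. So these functors form the discrete space
$$\Map_{*}(K(\ZZ,2),K(k_{1},2))=k_{1}.$$
Let $\psi_{c}$ correspond to $c$. The derivation defined by the action on $\psi_{c}(B)$ is $c\epsilon$.

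Both forgetful functors are conservative and preserve colimits, so $\psi_{c}$ preserves colimits. By Lemma \ref{crit} it is an equivalence if and only if
$$L(S^{1}\otimes k[x])\longrightarrow\psi_{c}(L\epsilon(k[x]))$$
is one. Both sides have homotopy $k[x]\oplus k_{1}[x]\,dx$, and the map sends $x$ to $x$ and $dx$ to $c\,dx$. So $\psi_{c}$ is an equivalence exactly when $c$ is a unit. We put $\phi_{c}=\psi_{c}^{-1}$.
\end{pf}

From now on $\phi=\phi_{1}$.

\medskip
\textbf{Fourth step: the other equivalences.}

\begin{prop}\label{all}
If $\kk$ is tame, every equivalence $\Circ(\kk)\to\ecdga(\kk)$ is isomorphic to $\phi_{c}\sigma^{*}$, for a unique $c\in k_{1}^{\times}$ and a unique automorphism $\sigma$ of $k$ preserving $\kk$.
\end{prop}

\begin{pf}
Write the equivalence as $\phi\Theta$, with $\Theta$ an autoequivalence of $\Circ(\kk)$. The $0$-truncated objects of $\Circ(\kk)$ are the ordinary algebras, and the reflection onto them is $\pi_{0}$. So $\Theta$ induces an autoequivalence $\Theta_{0}$ of ordinary algebras, and $\pi_{0}\Theta\cong\Theta_{0}\pi_{0}$.

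Following Beck \cite{be}, the category of $R$-modules is the category of abelian group objects over $R$. Its centre is $R$. Thus $\Theta_{0}$ gives ring isomorphisms $R\cong\Theta_{0}R$. They are natural in $R$. Indeed, pullback along $h:R\to R'$ is restriction of scalars, and $h(r)$ is the only element of $R'$ that acts as $r$ on all restricted modules. Taking $R=k$, we conclude that $\Theta_{0}\cong\sigma^{*}$ for an automorphism $\sigma$ of $k$. Let $\kk'$ be the system with $\sigma^{*}\sAlg(\kk)=\sAlg(\kk')$. Then
$$\Theta'=\Theta\circ(\sigma^{*})^{-1}:\Circ(\kk')\longrightarrow\Circ(\kk)$$
is an equivalence commuting with $\pi_{0}$.

Let $F$ and $F'$ be the free functors from $\Poly$ to $\Circ(\kk)$ and $\Circ(\kk')$. Both $F(A)$ and $\Theta'F'(A)$ corepresent $B\mapsto\Hom(A,\pi_{0}B)$ on the homotopy category. So $F$ and $\Theta'F'$ are isomorphic as functors to the homotopy category, and $\pi_{i}\Theta'F'\cong\Omega^{i}\otimes k_{i}$ as $\OO$-modules. The obstructions to lifting $\OO\cong\pi_{0}\Theta'F'$ to a natural map $\OO\to U\Theta'F'$ lie in the groups
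$$\Ext^{i+1}(\Omega^{1},\Omega^{i}\otimes k_{i}),\qquad i\geq1.$$
These vanish by the two parts of Lemma \ref{van}. By adjunction we get a natural map $F\to\Theta'F'$. It is the identity on $\pi_{0}$, so it is an equivalence by the corepresentability just noted. Therefore
$$\Map(A,U\Theta'B)\simeq\Map(\Theta'F'(A),\Theta'B)\simeq\Map(A,UB),$$
naturally in $A\in\Poly$ and $B$. This means that $U\Theta'\simeq U$ as functors to $\sAlg$. Their essential images $\sAlg(\kk)$ and $\sAlg(\kk')$ then agree. Testing on the algebras $k\oplus k_{i}[i]$ and $k\oplus k_{i}'[i]$ shows that $\sigma$ preserves $\kk$. Now $\phi\Theta'$ lifts $N$, so it is some $\phi_{c}$.

For uniqueness, an isomorphism $\phi_{c}\sigma^{*}\simeq\phi_{c'}\tau^{*}$ gives a natural equivalence $\sigma^{*}UB\simeq\tau^{*}UB$. On underlying spaces it is an automorphism of the functor corepresented by $F(k[x])$, so up to homotopy it is given by a polynomial $g\in k[x]$. On ordinary algebras, $r\mapsto g(r)$ is a ring automorphism. Multiplicativity forces the coefficients of $g$ to be orthogonal idempotents with sum $1$, and surjectivity on $k[x]$ then forces $g=x$. So the isomorphism is the identity on homotopy groups. It is $k$-linear, whence $\sigma=\tau$. It commutes with $\epsilon$ for $B=F(k[x])$, whence $c=c'$.
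\end{pf}

\textbf{Fifth and last step: the obstruction at a prime.} The proof below uses Passi's truncated group rings and the cube from Goodwillie's construction of excisive approximations \cite{go}. The phenomenon is closely related to the one found for $B\mu_{p}$ in \cite{abm}. We call a functor to complexes \emph{formal} if it is naturally equivalent to the sum of its shifted homology functors.

\begin{lem}\label{nf}
Let $K$ be a field of characteristic $p$.
\begin{enumerate}
\item The functor $M\mapsto K[BM]$, from free abelian groups of rank at most $p$ to complexes over $K$, is not formal.
\item If $K$ is a $k$-algebra, the functor $A\mapsto(S^{1}\otimes A)\otimes^{\LL}K$, from smooth $k$-algebras of relative dimension at most $p$ to complexes over $K$, is not formal.
\end{enumerate}
\end{lem}

\begin{pf}
For $A=k[M]$ the functor in (2) is $K[M\times BM]$, which has $K[BM]$ as a natural retract. A retract of a formal functor is formal, so (2) follows from (1).

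For a free abelian group $C$ put $Q(C)=K[C]/I^{p+1}$, where $I$ is the augmentation ideal. It has a natural multiplicative filtration with quotients $\Sym^{i}(C\otimes_{\ZZ}K)$, $0\leq i\leq p$. We apply $Q$ degreewise to simplicial groups. Write $M_{K}=M\otimes_{\ZZ}K$. The d\'ecalage formula $\Sym^{i}(M_{K}[1])\simeq\Lambda^{i}(M_{K})[i]$ of \cite[I.4.3.2.1]{il} gives $\pi_{*}Q(BM)=\Lambda^{\leq p}(M_{K})$ as an algebra. The algebra map $K[BM]\to Q(BM)$ is bijective on $\pi_{1}$, and $\pi_{*}K[BM]=\Lambda^{*}(M_{K})$. So it is an equivalence when $M$ has rank at most $p$.

For $J\subset\{0,\dots,p\}$, let $C_{J}$ be the simplicial abelian group associated with the complex $\ZZ^{J}\to\ZZ$, in degrees $1$ and $0$, whose differential is the sum. In simplicial degree $n$ it is $\ZZ\oplus\bigoplus_{j\in J}\ZZ^{n}$, naturally in $J$. In this degree, split the cube $J\mapsto\Sym^{i}(C_{J}\otimes_{\ZZ}K)$ according to the set of indices $j$ occurring in a monomial. For $i\leq p$ this set misses some index, and the summand is constant in the direction of that index. So these cubes have acyclic total complexes, and the cube $J\mapsto Q(C_{J})$ is homotopy cartesian.

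We have $C_{\emptyset}=\ZZ$. For $J\neq\emptyset$, the group $M_{J}=\ker(\ZZ^{J}\to\ZZ)$ has rank at most $p$, and the natural inclusion $BM_{J}\to C_{J}$ is a homotopy equivalence. We obtain
$$K[t]/(t-1)^{p+1}=Q(\ZZ)\simeq\mathop{\mathrm{holim}}_{J\neq\emptyset}K[BM_{J}],$$
compatibly with the endomorphisms $[m]$ induced by multiplication by $m\in\ZZ$. If $K[BM]$ were formal, it would factor through $M\mapsto M_{K}$, and $[p]$ would act on the limit as $[0]$ does. But $[0](t-1)=0$, whereas $[p](t-1)=t^{p}-1=(t-1)^{p}\neq0$.
\end{pf}

\section{The comparison theorem, its converse and some applications}

\begin{thm}\label{t1}
Let $\kk$ be a tame system.
\begin{enumerate}
\item For $A\in\sAlg$ there is a natural equivalence $\phi(L(S^{1}\otimes A))\simeq\LL\epsilon(NA)$.
\item For $A$ smooth over $k$ there is a natural equivalence $\phi(L(S^{1}\otimes A))\simeq L\epsilon(A)$.
\end{enumerate}
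\end{thm}

\begin{pf}
We get (1) from $U\phi\simeq NU$ by passing to left adjoints. Let $A$ be smooth. By (1), the HKR theorem and Proposition \ref{exist}, the homology of $\LL\epsilon(A)$ is the algebra $\bigoplus\Omega^{i}_{A}\otimes k_{i}$, with $da=\epsilon a$. The canonical map $\LL\epsilon(A)\to L\epsilon(A)$ is multiplicative, commutes with $\epsilon$ and is the identity on $A$. So it is bijective on homology, which gives (2).
\end{pf}

\begin{thm}\label{t2}
If $\kk$ is not tame, then conditions (b) and (d) of Theorem \ref{ti} both fail.
\end{thm}

\begin{pf}
Some prime $p\leq i$ is not invertible in some $k_{i}$, hence not in $k_{p}$. Choose a map from $k_{p}$ to a field $K$ of characteristic $p$. We have $k_{i}\otimes^{\LL}K=K$ for $i\leq p$. So tensoring the equivalence in (d) with $K$ would contradict Lemma \ref{nf}(2).

Suppose now that $\Theta:\Circ(\kk)\to\ecdga(\kk)$ is an equivalence. As $S^{1}$ is abelian, $BS^{1}$ acts on itself by translation. This gives a loop $\rho$ of automorphisms of the identity functor of $\Circ(\kk)$, and $U\rho$ is the given action. Let $\gamma$ be the loop of automorphisms of the identity of $\ecdga(\kk)$ obtained from $\rho$ through $\Theta$.

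The system $\kk'=(k,k_{1},0,0,\dots)$ is tame, and $\ecdga(\kk')$ is a reflective subcategory of $\ecdga(\kk)$. By Proposition \ref{loops} there is $c\in k_{1}$ such that $\gamma$ induces the derivation $c\epsilon$ on every object of this subcategory.

\medskip
\emph{We claim that $c$ is not zero in $K$.} We use the following fact. If $S^{1}$ acts on a $1$-truncated space $Y$, then $Y^{hS^{1}}\to Y$ is the inclusion of the components whose orbit loops are null. This follows from the cell structure of $BS^{1}$, which has one cell in each even dimension.

Suppose that $c=0$ in $K$. Let $B=K[x]\oplus K[x]\,dx$ with $\epsilon=d$, and let $R=K[t]/t^{2}$ in degree $0$. Let $u,v:B\to R$ be the $K$-linear maps sending $x$ to $t$ and to $0$. They are not homotopic, and they agree on $\ker(d)=K[x^{p}]$. Both objects lie in $\ecdga(\kk')\simeq\Circ(\kk')$. Since this subcategory is reflective, $B$ is a $1$-truncated object of $\ecdga(\kk)$ in the categorical sense, and $R$ is a $0$-truncated one. Moreover $\Map(B,B)\simeq\Map(UB,UB)^{hS^{1}}$. By the fact above and (\ref{der}), the loop $\gamma_{B}$ is determined by its derivation $c\epsilon=0$. So it is null.

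Thus $B'=\Theta^{-1}B$ is $1$-truncated and $\rho_{B'}$ is null. By the same fact, every class in $\pi_{0}B'$ lifts to a homotopy fixed point. In other words, it is the image of $x$ under a map $k[x]\to B'$, where $k[x]$ has the trivial action. The maps $\Theta^{-1}u$ and $\Theta^{-1}v$ have discrete target, so they differ on some class in $\pi_{0}B'$. Applying $\Theta$, we find a categorically $0$-truncated object $Z$ of $\ecdga(\kk)$ and a map $w:Z\to B$ with $uw\not\simeq vw$.

Maps to $R$ are determined by their effect on $H_{0}$, because $H_{0}$ is the reflection for the system $(k,0,0,\dots)$. So there is $z\in H_{0}Z$ with $w(z)\notin K[x^{p}]$, and then $\epsilon z\neq0$ in $H_{1}Z$. Represent $Z$ by a local $\epsilon$-cdga and $z$ by an element of $Z_{0}$. Let $\Lambda(y)$ be the exterior algebra on a generator of degree $1$, with $\partial=\epsilon=0$. The assignments $y\mapsto\epsilon z$ and $y\mapsto0$ define two maps $\Lambda(y)\to Z$ that are not homotopic. On the other hand, $\Lambda(y)$ is the homotopy pushout $k\otimes^{\LL}_{k[x]}k$ of algebras with $\epsilon=0$, by Proposition \ref{p1}. Hence $\Map(\Lambda(y),Z)$ is a loop space of the discrete space $\Map(k[x],Z)$, and is contractible. This contradiction proves the claim.

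\medskip
Let $A$ be smooth. Composing $A\to U\epsilon(A)$ with $U\gamma_{\epsilon(A)}$ gives a natural loop of maps in $\cdga(\kk)$. Since $N$ preserves colimits, this loop is a natural map
$$\theta_{A}:LN(S^{1}\otimes A)\longrightarrow UL\epsilon(A)=\bigoplus_{i}\Omega^{i}_{A}\otimes k_{i}[i].$$
On homology it is a map of graded $A$-algebras. It sends $da$ to $c\,da$, by naturality of $\gamma$ with respect to the reflection of $\epsilon(A)$ into $\ecdga(\kk')$. So it is multiplication by $c^{i}$ on $\Omega^{i}_{A}\otimes k_{i}$. These modules are flat over $k$, and $c$ is a unit in $K$. For $A$ of relative dimension at most $p$, the map $\theta_{A}\otimes^{\LL}K$ is therefore a natural equivalence
$$(S^{1}\otimes A)\otimes^{\LL}K\simeq\bigoplus_{i}\Omega^{i}_{A}\otimes K[i].$$
This contradicts Lemma \ref{nf}(2).
\end{pf}

Theorem \ref{ti} follows. Indeed (a) implies (c) by Proposition \ref{exist} and Theorem \ref{t1}. Clearly (c) implies (b) and (d), and each of these implies (a) by Theorem \ref{t2}. The classification is given by Propositions \ref{exist} and \ref{all}.

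We turn to schemes. We regard $\OO_{X}$ as a diagram of algebras indexed by the affine schemes mapping to $X$ as open subschemes.

\begin{cor}\label{cor}
\begin{enumerate}
\item If $\kk$ is tame, then $\phi(L(S^{1}\otimes\OO_{X}))\simeq\LL\epsilon(\OO_{X})$ for every $k$-scheme $X$.
\item If $n!$ is invertible in $k$, then $\phi(S^{1}\otimes\OO_{X})\simeq(\Omega^{*}_{X},d)$, functorially in the smooth $k$-scheme $X$ of relative dimension at most $n$. Otherwise even the underlying complexes are not functorially equivalent.
\item The equivalence of cdgas underlying Theorem \ref{t1}(2) is naturally homotopic to the classical map
$$a_{0}\otimes\cdots\otimes a_{i}\longmapsto\frac{1}{i!}\,a_{0}\,da_{1}\cdots da_{i}.$$
\item Let $k$ be an algebraically closed field of characteristic $p$. There is no $\OO_{X}$-linear equivalence $S^{1}\otimes\OO_{X}\simeq\bigoplus\Omega^{i}_{X}[i]$ that is functorial in the abelian variety $X$ of dimension at most $p$.
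\end{enumerate}
\end{cor}

\begin{pf}
Part (1) is Theorem \ref{t1} applied to a diagram. For (2), use the $n$-truncated system, for which both sides are already local. The negative assertion is Lemma \ref{nf}(2), for a prime $p\leq n$ that is not invertible in $k$.

The formula in (3) defines a natural map of cdgas under $A$, from the normalized Hochschild complex with its shuffle product to $L\epsilon(A)$ (see \cite[\S1.3, \S4.2]{lo}). The functor $A\mapsto L(S^{1}\otimes A)$ is left Kan extended from $\Poly$. So natural maps under $A$ from it to $UL\epsilon(A)$ are the loops computed in Proposition \ref{loops}. Both of our maps send $da$ to $da$, so both correspond to $c=1$.

For (4), let $E$ be an ordinary elliptic curve, so that $\widehat{E}\cong\widehat{\mathbb{G}}_{m}$, and put $X=\Hom(M,E)$ for $M$ free of rank at most $p$. The completed local ring of $X$ at the origin is the completion of $k[M]$ at its augmentation ideal, naturally in $M$. The derived fibre of $S^{1}\otimes\OO_{X}$ at the origin is thus $k\otimes^{\LL}_{k[M]}k=k[BM]$. This functor is not formal, by Lemma \ref{nf}(1).
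\end{pf}

Part (3) addresses the agreement with the classical HKR map, a question raised in the introductions of \cite{tv} and \cite{ro}. Antieau and Vezzosi \cite{av} split the Hochschild complex of each smooth proper variety of dimension at most $p$, and ask whether the splitting can be made functorial or equivariant. By (2) it can be made both in dimension less than $p$. By (4) it cannot be made functorial, in our coherent sense, once dimension $p$ is included.

Finally, one may try to replace $\epsilon$-cdgas by a simplicial version, such as the mixed algebras of \cite{mrt,ra} with their grading forgotten. The next statement uses only the formal properties of such a theory, and shows that the range does not improve.

\begin{cor}
Let $\mathcal{M}$ be a presentable $\infty$-category and $U:\mathcal{M}\to\sAlg$ a conservative functor preserving limits and colimits. Suppose that its left adjoint $F$ satisfies $UF(A)\simeq\Sym_{A}(\Omega^{1}_{A}[1])$ as simplicial $A$-algebras, naturally in the smooth algebra $A$. Then the $n$-truncated objects of $\mathcal{M}$ and of $\mathrm{Fun}(BS^{1},\sAlg)$ form equivalent $\infty$-categories if and only if $n!$ is invertible in $k$.
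\end{cor}

\begin{pf}
The functor $U$ detects truncated objects and commutes with truncation \cite[5.5.6.28]{htt}. So its restriction to $n$-truncated objects is conservative, preserves limits and colimits, and has left adjoint $\tau_{\leq n}F$. The second and third steps of \S2 use only these properties and the homotopy of free objects, on which the loop attached to $c$ induces $c\,d$. They give equivalences $\phi_{c}$ when $n!$ is invertible.

Conversely, take an equivalence for some $n\geq2$. Its restriction to $1$-truncated objects is some $\phi_{c}\sigma^{*}$ with $c\in k^{\times}$, by the fourth step. So it transports $\rho$ to a loop inducing $c\,d$ on free objects. As at the end of the proof of Theorem \ref{t2}, we obtain a natural equivalence $S^{1}\otimes A\simeq\bigoplus\Omega^{i}_{A}[i]$ for $A$ smooth of relative dimension at most $n$. By Lemma \ref{nf}(2), every prime $p\leq n$ is invertible in $k$.
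\end{pf}

\begin{thebibliography}{MRT}

\bibitem[ABM]{abm} B. Antieau, B. Bhatt, A. Mathew, \emph{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$}, Forum Math. Sigma \textbf{9} (2021), arXiv:1909.11437.

\bibitem[AV]{av} B. Antieau, G. Vezzosi, \emph{A remark on the Hochschild--Kostant--Rosenberg theorem in characteristic $p$}, Ann. Sc. Norm. Super. Pisa \textbf{20} (2020), arXiv:1710.06039.

\bibitem[Be]{be} J. Beck, \emph{Triples, algebras and cohomology}, thesis, Columbia University, 1967.

\bibitem[BN]{bn} D. Ben-Zvi, D. Nadler, \emph{Loop spaces and connections}, J. Topology \textbf{5} (2012).

\bibitem[Dw]{dw} W. Dwyer, \emph{Tame homotopy theory}, Topology \textbf{18} (1979).

\bibitem[Go]{go} T. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003).

\bibitem[Il]{il} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. \textbf{239}, Springer, 1971.

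\bibitem[Lo]{lo} J.-L. Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss. \textbf{301}, Springer, 1992.

\bibitem[Lu1]{htt} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies \textbf{170}, Princeton, 2009.

\bibitem[Lu2]{sag} J. Lurie, \emph{Spectral algebraic geometry}, manuscript, 2018.

\bibitem[MRT]{mrt} T. Moulinos, M. Robalo, B. To\"en, \emph{A universal Hochschild--Kostant--Rosenberg theorem}, Geom. Topol. \textbf{26} (2022), arXiv:1906.00118.

\bibitem[Mu]{mu} J. Mundinger, \emph{On the differentials of the Hochschild--Kostant--Rosenberg spectral sequence}, arXiv:2410.01894.

\bibitem[Ra]{ra} A. Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

\bibitem[Ro]{ro} M. Robalo, \emph{Choices of HKR isomorphisms}, arXiv:2310.05859.

\bibitem[St]{st} D. Stanley, \emph{Determining closed model category structures}, preprint, 1998.

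\bibitem[Sz]{sz} R. Szafarczyk, \emph{An obstruction to lifting schemes to spectral schemes}, arXiv:2607.11853.

\bibitem[TV1]{tv} B. To\"en, G. Vezzosi, \emph{Alg\`ebres simpliciales $S^{1}$-\'equivariantes et th\'eorie de de Rham}, arXiv:0904.3256 (April 2009); revised version in Compos. Math. \textbf{147} (2011), 1979--2000.

\bibitem[TV2]{hag} B. To\"en, G. Vezzosi, \emph{Homotopical algebraic geometry II}, Mem. Amer. Math. Soc. \textbf{193} (2008).

\bibitem[Ye]{ye} A. Yekutieli, \emph{The continuous Hochschild cochain complex of a scheme}, Canad. J. Math. \textbf{54} (2002), 1319--1337.

\end{thebibliography}

\end{document}
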